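\documentclass[aps,preprintnumbers,amsmath,amssymb,11pt]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\CS{\operatorname{CS}}
\def\ch{\operatorname{ch}}
\def\dd{{\sf d}}
\def\DD{{\sf D}}

\title{The theta parameter as a Berry phase at finite lattice spacing:\\ an exact Chern-Simons formula for 4D QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thacker has proposed that the local $\theta$ parameter of a gauge theory is a Berry phase which measures the polarization of Chern-Simons membranes. His derivation treats a constant U(1) field in two dimensions and reaches QCD by analogy. We prove an exact version for all 2D U(1) and 4D $SU(N)$ lattice fields that satisfy a small, volume-independent plaquette bound. The Berry phase of the overlap projector across a closed membrane, averaged over transverse Bloch momenta, is $2\pi$ times the sum of the Chern-Simons invariant of the membrane and the flux of a gauge invariant local current. This flux is uniquely determined by the topological charge density, and in 4D it is bounded by the Wilson action near the membrane. The formula holds in every topological sector. It also holds, with an integer coefficient, for every gauge covariant finite-range lattice Hamiltonian that is gapped in zero field. The main step is a nonperturbative solution of the lattice descent equations for any compact connected group in any dimension. In particular, every local topological field is a combination of Chern forms plus a gauge invariant divergence. This extends L\"uscher's classification from abelian to nonabelian theories.
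\end{abstract}

\maketitle

\section{Introduction}

The electric polarization of a band insulator is a Berry phase, obtained by carrying the occupied Bloch states around the Brillouin zone \cite{Vanderbilt}. Its change over an adiabatic cycle counts the charge that has been transported \cite{Thouless}. Thacker \cite{Thacker} suggested that the local $\theta$ parameter of a gauge theory is a quantity of the same kind. The polarized objects would be Wilson lines in two dimensions and Chern-Simons membranes in four, a picture motivated by the sheets seen in the overlap topological charge density \cite{Horvath}. He built the Bloch waves from the Dirac zero mode of a constant U(1) field on a 2-torus. For QCD he assumed a stack of flat membranes and wrote the phase in terms of the Chern-Simons charge by analogy, without deriving it from fermion states. Later papers developed the two-dimensional case and its interpretation \cite{ThackerWong}.

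The link between Berry phases and Chern-Simons forms is well understood for smooth fields. It follows from the holonomy theorem for continuum Dirac operators \cite{BismutFreed}, and it is the leading term in the derivative expansion for Wilson fermions \cite{GJK,QHZ}. At finite lattice spacing one has to control all the other terms, for fields which need not be smooth or near the classical vacuum. This is a problem in local cohomology. In the continuum, every local topological field is a combination of Chern forms and a divergence \cite{BDK}. L\"uscher proved the same for U(1) lattice fields with small plaquettes \cite{Luscher98,FSW}. The nonabelian problem, posed in Refs.~\cite{Luscher98,Luscher99}, has been treated to all orders of perturbation theory \cite{Suzuki}.

The closest nonperturbative results are those of Craig \cite{Craig} and Yuan \cite{Yuan}. By comparing overlap projectors on successively finer lattices, they show that for anomaly-free multiplets the Berry phase around a loop of gauge fields is the integral of a local current. A Bloch momentum is a U(1) field that has a mixed anomaly with color, so the phase we need lies outside their hypothesis. Their construction is also specific to the overlap operator. To my knowledge, the classification of general nonabelian topological fields has remained open.

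In this paper I prove that classification and use it to derive
\begin{equation}
\label{eq:main}
\theta(\Sigma)=2\pi\left[\nu\CS(\Sigma)+\kappa(\Sigma)\right]\pmod{2\pi}.
\end{equation}
Here $\theta(\Sigma)$ is the Berry phase across a closed membrane $\Sigma$, $\CS(\Sigma)$ is the Chern-Simons invariant, $\nu$ is an integer, and $\kappa$ is a gauge invariant local current. A field of zero total charge need not have a zero-mode band, so I replace the band of Ref.~\cite{Thacker} by all the negative modes of the Hermitian Wilson operator. Their excess density is the overlap topological charge density \cite{Neuberger}, and for them $\nu=\pm1$. The same proof covers any other gapped lattice Hamiltonian.

L\"uscher's abelian argument contracts the gauge field by $A\to tA$. In a nonabelian theory this can destroy the plaquette bound. We will instead stretch the configuration, one coordinate at a time. This is a lattice version of the radial homotopy in the continuum Poincar\'e lemma (a radial interpolation also enters the estimates of Ref.~\cite{Craig}). It preserves locality and gauge covariance, and it enlarges plaquettes by at most a fixed factor.

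Section II defines the Berry phase and reduces the two-dimensional formula to a local identity. Section III proves that identity and completes the four-dimensional case.

\section{2-dimensional U(1) theory: polarization across a cut}

Most steps in the two-dimensional argument apply unchanged in four dimensions. We therefore let $(d,G)$ be either $(2,U(1))$ or $(4,SU(N))$, and specialize at the end of the section.

A link field $U_\mu(x)\in G$ on ${\mathbb Z}^d$ is {\it $\epsilon$-admissible} if $\|1-U_p\|<\epsilon$ for every plaquette $p$. Following Ref.~\cite{Luscher98}, a {\it local field} is a series $f=\sum_nf_n$. The term $f_n$ is a smooth gauge invariant function of the links in the block $B_n=\{|x|_\infty\le n\}$, defined on restrictions of $\epsilon$-admissible fields, and its derivatives of order $m\ge0$ are bounded by $C_me^{-\lambda n}$. We write $f(x)$ for the translate of $f$ to $x$. Local differential forms on field space are defined by the same bounds on their coefficients in the basis $\xi_\mu(x)=\delta U_\mu(x)U_\mu(x)^{-1}$. Powers of $n$ can be absorbed by lowering $\lambda$. The positive constants $C$ and $\lambda$ never depend on $U$ or on the volume.

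We associate the site $x$ with the cube $x+[0,1]^d$, so that densities live on cubes and currents on oriented faces. For a current $\kappa$, we denote by $\dd\kappa(x)$ the flux out of a cube and by $\kappa(\Sigma)$ the flux through a surface.

Let $H(U)$ be a Hermitian operator on wave functions with values in a finite-dimensional unitary representation of $G$. We assume that it is covariant under translations and gauge transformations, that its kernel has finite range and depends smoothly on the links within that range, and that $H(1)$ is invertible. The main example is $H=\gamma_5(D_W-1)$, with $D_W$ the Wilson-Dirac operator in the fundamental representation.

The gap of $H$ survives for small $\epsilon$. To see this, choose real functions $\vartheta_i$ with $\sum_i\vartheta_i^2=1$ and gradients $O(1/\ell)$, supported in boxes of side $\ell$ with bounded overlap. In an axial gauge on a box, $U=1+O(\ell\epsilon)$. Applying the free gap $g_0$ to each $\vartheta_i\psi$ gives $\|H\psi\|\ge(g_0-C\ell\epsilon-C/\ell)\|\psi\|$, so we may take $\ell$ large and then $\epsilon$ small. The projector on the negative modes is
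\begin{equation}
\label{eq:P}
P=\frac12-\frac{H}{2M}\sum_{n\ge0}\binom{2n}{n}4^{-n}\left(1-\frac{H^2}{M^2}\right)^n,\qquad M>\sup_U\|H\|.
\end{equation}
This series and all its link derivatives converge geometrically. Thus, as in Ref.~\cite{HJL}, $P(x,y)$ decays exponentially and
\begin{equation}
q(x)=\tr P(x,x)-\tr P(x,x)\big|_{U=1}
\end{equation}
is a local field. For the Wilson operator it is the overlap topological charge density.

Now take $U$ periodic in $x_2,\dots,x_d$, with periods $L_2,\dots,L_d$ and no condition in the $x_1$ direction. It then lives on a cylinder $\Gamma$. Let $P_\alpha$ be $P$ acting on wave functions which acquire the Bloch phase $e^{i\alpha_i}$ under translation by $L_i$. Let $V\subset\Gamma$ be a region with characteristic function $\chi$, whose boundary $\Sigma$ has a finite number $|\Sigma|$ of faces. We define
\begin{equation}
\label{eq:gamma}
e^{i\gamma_U(\alpha)}=\det e^{2\pi iX},\qquad X=P_\alpha\chi P_\alpha .
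\end{equation}
This Fredholm determinant exists because $[\chi,P_\alpha]$ is trace class, $X-X^2=-P_\alpha[\chi,P_\alpha]^2$, and $e^{2\pi iX}-1$ equals $X-X^2$ times an entire function of $X$.

The determinant is gauge invariant. It is also jointly continuous in $\alpha$ and $U$ when admissible fields converge link by link. Indeed, by dominated convergence $P_\alpha$ then converges strongly and $[\chi,P_\alpha]$ in Hilbert-Schmidt norm, so $e^{2\pi iX}-1$ converges in trace norm. Finally, if $X$ is deformed with a trace class derivative, Duhamel's formula gives
\begin{equation}
\label{eq:duhamel}
\frac{d}{dt}\log\det e^{2\pi iX}=2\pi i\Tr\dot X .
\end{equation}

The phase $\gamma_U$ is the usual Berry phase whenever the latter is defined. This is a known fact \cite{Ryu}, and it is quickly checked. Suppose $U$ also has period $L_1$ in $x_1$, and let $V=\{x_1\ge0\}$. Choose a smooth periodic orthonormal frame $w(k)=\sum_nw_ne^{-ikn}$ of occupied Bloch waves on the cell $0\le x_1<L_1$. Its Wannier functions define an isometry ${\cal B}$ onto the range of $P_\alpha$. If $\chi_0$ projects on Wannier labels $n\ge0$, then ${\cal B}^\dagger\chi{\cal B}-\chi_0$ is trace class, with trace $\sum_nn\tr w_n^\dagger w_n$. Applying (\ref{eq:duhamel}) to the linear interpolation from $\chi_0$ gives
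\begin{equation}
\gamma_U(\alpha)=\oint dk\,\tr\, w^\dagger i\frac{\partial w}{\partial k}\pmod{2\pi}.
\end{equation}

We define the local $\theta$ parameter by subtracting the zero-field phase and averaging,
\begin{equation}
\label{eq:theta}
\theta(\Sigma)=\int\frac{d^{d-1}\alpha}{(2\pi)^{d-1}}\left[\gamma_U(\alpha)-\gamma_1(\alpha)\right]\pmod{2\pi}.
\end{equation}
This requires a continuous real branch of the integrand. We will show that the integrand has no winding in $\alpha$, so that such a branch exists.

To define the Chern-Simons invariant we interpolate the links, an idea which goes back to Ref.~\cite{Luscher82}. We use a projector interpolation of the type employed in Refs.~\cite{Craig,Yuan}. Choose a smooth $\sigma\ge0$ supported in $(-1,1)$ with $\sum_n\sigma(t-n)^2=1$, and put $\sigma_x(y)=\prod_\mu\sigma(y_\mu-x_\mu)$ for $y\in{\mathbb R}^d$. The sites with $\sigma_x(y)\ne0$ lie in one cube. For two such sites let $U(x,x')=U(x',x)^{-1}$ be the transporter along a shortest path, chosen in a translation invariant way. Set
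\begin{equation}
\label{eq:interp}
\Pi(y)_{xx'}=\sigma_x(y)\,\sigma_{x'}(y)\,U(x,x').
\end{equation}
This Hermitian matrix is within $O(\epsilon)$ of $u_xu_x^\dagger$, where $u_x$ is the isometry with components $\sigma_{x'}U(x',x)$. Its spectral projector $e(y)$ for eigenvalues above $\frac12$ is therefore smooth in $y$ and $U$, and it is gauge covariant.

The range of $e$ is a trivial bundle over the cylinder. For $d=2$ this is automatic. For $d=4$ the only obstruction is the first Chern class. It vanishes because $u_x^\dagger u_{x'}=U(x,x')+O(\epsilon)$ and $\det U=1$, so that $\sum_x\sigma_x^2\bigwedge^N(eu_x)$ is a nowhere vanishing section of the determinant line. With a global orthonormal frame $v$, put $A=v^\dagger dv$, $F=dA+A^2$ and $\ch_m=\tr(iF/2\pi)^m/m!$. We define
\begin{equation}
c(x)=\int_{x+[0,1]^d}\ch_{d/2},\qquad
\CS(\Sigma)=\begin{cases}\frac{i}{2\pi}\int_\Sigma A,&d=2,\\[3pt]
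-\frac1{8\pi^2}\int_\Sigma\tr\left(A\,dA+\frac23A^3\right),&d=4.\end{cases}
\end{equation}
A change of frame shifts $\CS(\Sigma)$ by an integer. Along a link, $\Pi=u_xu_x^\dagger$ exactly and $u_x^\dagger du_x=0$, so $A$ reproduces the link variables. For $d=2$, therefore, $e^{-2\pi i\CS(\Sigma)}$ is simply the lattice Wilson loop.

\begin{theorem}
\label{thm:main}
There are $\epsilon>0$, an integer $\nu$, and a local current $\kappa$ vanishing at $U=1$, all depending only on $H$ and the interpolation, such that every $\epsilon$-admissible field satisfies
\begin{equation}
\label{eq:density}
q=\nu c+\dd\kappa .
\end{equation}
This equation determines the flux of $\kappa$ through closed surfaces uniquely. For all periods and every region $V$ with finite boundary $\Sigma$, the phase $\theta(\Sigma)$ is well defined and obeys Eq.~(\ref{eq:main}). Moreover, with $L=\min_iL_i$ and for the branch used in (\ref{eq:theta}),
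\begin{align}
\label{eq:fixedalpha}
\left|\gamma_U(\alpha)-\gamma_1(\alpha)-\theta(\Sigma)\right|&\le C|\Sigma|e^{-\lambda L},\\
\label{eq:action}
|\kappa(\Sigma)|&\le C\sum_{p\subset\Gamma}e^{-\lambda\,{\rm dist}(p,\Sigma)}\,\|1-U_p\|^{d/2}.
\end{align}
For the Wilson operator $\nu=\pm1$, the sign depending on the convention for $\gamma_5$.
\end{theorem}

We begin the proof by computing the transported charge. Let $K=[\delta P,P]$ be the generator of adiabatic transport, so that $\delta P=[K,P]$. Then
\begin{equation}
\delta q(x)=\sum_yJ(x,y),\qquad J(x,y)=\tr\left[K(x,y)P(y,x)-P(x,y)K(y,x)\right]=-J(y,x).
\end{equation}
For each ordered pair of sites, send a current $\frac12J(x,y)$ from $x$ to $y$ along a shortest path, again chosen in a translation invariant way. Let $j$ be the sum of these currents. By (\ref{eq:P}) it is a local one-form, and $\delta q=\dd j$.

Consider a smooth path of admissible fields on $\Gamma$, with $t$-derivatives bounded uniformly over the links. Let the unitary $S$ solve $\dot S=K_\alpha S$ with $S(0)=1$. Then $S^\dagger XS=P_\alpha(0)S^\dagger\chi SP_\alpha(0)$ has a trace class derivative, and (\ref{eq:duhamel}) gives
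\begin{equation}
\label{eq:vary}
\dot\gamma_U(\alpha)=2\pi\Tr P_\alpha[\chi,K_\alpha].
\end{equation}
Averaging over $\alpha$ turns this trace into a trace per period on ${\mathbb Z}^d$. By periodicity that trace equals $\frac12\sum_{x\in\Gamma}\sum_{y\in{\mathbb Z}^d}[\chi(x)-\chi(y)]J(x,y)$, which is $j(\Sigma)$. Hence, wherever $\theta$ is defined,
\begin{equation}
\label{eq:transport}
\delta\theta(\Sigma)=2\pi j(\Sigma).
\end{equation}

There is a geometric counterpart of $j$. Regard $e$ as a function of $(y,t)$, and let $j_c$ be the integral over a face of $\iota_{\partial_t}\ch_{d/2}$. Stokes' theorem gives $\delta c=\dd j_c$ and $\delta\CS(\Sigma)=j_c(\Sigma)$. In Section III we prove, for all $\epsilon_1$-admissible fields with some $\epsilon_1>0$, both Eq.~(\ref{eq:density}) with integer $\nu$ and the identity
\begin{equation}
\label{eq:current}
j=\nu j_c+\delta\kappa+\dd\beta .
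\end{equation}
Here $\beta$ is a local one-form on cells of dimension $d-2$. Its curl $\dd\beta$ has no flux through $\Sigma$, so
\begin{equation}
Z(U)=\theta(\Sigma)/2\pi-\nu\CS(\Sigma)-\kappa(\Sigma)\in{\mathbb R}/{\mathbb Z}
\end{equation}
is constant along the paths just described. The winding numbers of $\gamma_U-\gamma_1$ are constant too, by continuity. We must show that these constants vanish, although the space of admissible fields need not be connected.

Adding a finite set of sites to $V$ changes $\gamma_U$ by $2\pi$ times the sum of $\tr P_\alpha(x,x)$ over that set, by (\ref{eq:duhamel}). This does not affect the winding, and by (\ref{eq:density}) it does not affect $Z$. Replacing $V$ by its complement reverses all signs. Since the cylinder has two ends, it suffices to treat $V=\{x_1\ge0\}$.

We now introduce the stretching map. Fix a direction $\mu$, and set $U_\mu=1$ by the gauge transformation which is trivial on the hyperplane $x_\mu=0$. Write $W(n)$ for a transverse link as a function of $n=x_\mu$, so that $\|W(n+1)-W(n)\|<\epsilon$. Choose a smooth $\tau:[0,1]\to[0,1]$ which is 0 near 0 and 1 near 1, and interpolate by
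\begin{equation}
\label{eq:stretch}
W(n+u)=\exp\left\{\tau(u)\log\left[W(n+1)W(n)^{-1}\right]\right\}W(n),\qquad0\le u\le1 .
\end{equation}
Given $\rho:{\mathbb Z}\to{\mathbb R}$ with $0\le\rho(n+1)-\rho(n)\le1$, replace every $W(n)$ by $W(\rho(n))$ and undo the gauge transformation. Call the result $U^\rho$.

The map $U\mapsto U^\rho$ commutes with gauge transformations, because the residual transformations do not depend on $x_\mu$. A plaquette of $U^\rho$ that contains the direction $\mu$ spans parts of at most two unit intervals, so it is within $2\epsilon$ of 1. Any other plaquette differs from an original one by less than $\epsilon$ on each of its four links. Thus {\it $U^\rho$ is $5\epsilon$-admissible}. This construction works for every compact matrix group once $\epsilon$ is small.

Take $\mu=1$, work in the gauge $U_1=1$, and assume $5\epsilon\le\epsilon_1$. The functions
\begin{equation}
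\rho_t(n)=n-t\max\{-n_0,\min\{n,n_0\}\},\qquad 0\le t\le1,
\end{equation}
define a path with bounded $t$-derivatives. It joins $U$ to a field which repeats the slice $x_1=0$ throughout $|x_1|\le n_0$. As $n_0\to\infty$ these endpoints converge link by link to an $\epsilon$-admissible field $U_\infty$ that is independent of $x_1$. By the continuity established above, $U$ and $U_\infty$ have the same winding numbers. If these vanish, they also have the same $Z$.

In two dimensions $U_\infty$ is a U(1) field on a circle, which has no plaquettes. It can be deformed freely to $U=1$, where the winding and $Z$ vanish. This proves (\ref{eq:main}) for $d=2$, given (\ref{eq:density}) and (\ref{eq:current}).

As an example, multiply the links $U_2$ by a constant phase which raises $\CS(\Sigma)$ by $k$. On ${\mathbb Z}^2$ this is a gauge transformation, so $\kappa$ is unchanged and $\theta$ rises by exactly $2\pi\nu k$. The relation $\Theta(k)=2\pi k$, found in Ref.~\cite{Thacker} for a constant field, thus has an exact counterpart in every admissible background.

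\section{Lattice Yang-Mills cohomology and the membrane phase in 4D QCD}

For the moment let $d$ be arbitrary, and let $G$ be any compact connected matrix group, with Lie algebra ${\mathfrak g}$. We will formulate the descent equations in the Cartan model of equivariant cohomology \cite{BGV}. Equivariant descent has been used to construct invariants of gapped lattice states with a global symmetry \cite{Kapustin}. Here the symmetry is the full gauge group, and our aim is to find all solutions.

Introduce commuting variables $\phi(x)\in{\mathfrak g}$ of degree two, transforming in the adjoint representation. Let ${\cal A}^p$ be the space of gauge invariant local forms of total degree $p$ in the $\xi$'s and $\phi$'s, where the $n$th term of the series contains only variables in $B_n$. Each form is defined for some $\epsilon>0$. Two forms are identified if their summed coefficients agree for some $\epsilon>0$.

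Let $\iota$ denote contraction with the generator of the gauge transformations $e^{-t\phi}$, and set $s=\delta-\iota$. Gauge invariance gives $s^2=0$. Translation covariant assignments of such forms to the $r$-dimensional lattice cells make up the space $\Lambda^r\otimes{\cal A}^p$, where $\Lambda$ is the exterior algebra on $dx^1,\dots,dx^d$. With $T_y$ denoting translation by $y$, put
\begin{equation}
\dd=\sum_\mu dx^\mu(T_{\hat\mu}-1),\qquad\DD=\dd+s ,
\end{equation}
and let $s$ anticommute with $dx^\mu$. The components of $\DD\omega=0$ are the descent equations.

Let $I(G)$ be the invariant polynomials on ${\mathfrak g}$, with linear functions given degree two. Define a map $E$ into $\Lambda\otimes I(G)$ by setting $U=1$, $\xi=0$, and all the $\phi(x)$ equal. It is translation invariant, and constant gauge transformations fix $U=1$. Hence $E\dd=Es=0$.

\begin{theorem}
\label{thm:descent}
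The map $E$ induces an isomorphism from the cohomology of $\DD$ onto $\Lambda\otimes I(G)$.

In particular, let $f$ be a local field on $\epsilon$-admissible configurations, with $\sum_x\delta f(x)=0$ for all variations of finite support. Then, on $\epsilon'$-admissible configurations,
\begin{equation}
\label{eq:class}
f(x)=\sum_i\int_{x+[0,1]^d}a_i\wedge\ch_{m_i}(R_i)+\dd\kappa(x).
\end{equation}
The sum is finite, the $a_i$ are constant forms, the $R_i$ are representations of $G$, and $\kappa$ is a gauge invariant local current. The bound $\epsilon'>0$ depends only on $G$, $d$ and $\epsilon$.
\end{theorem}

Here $\ch_m(R)$ is constructed from (\ref{eq:interp}) with the links in the representation $R$. The proof rests on two Poincar\'e lemmas, one in field space and one on the lattice. In both, the homotopy is applied term by term to the series that defines a form. It acts on the coefficient functions by absolutely convergent sums, so the result does not depend on the choice of series.

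\begin{lemma}
\label{lem:field}
There is a linear map $h:{\cal A}^p\to{\cal A}^{p-1}$ such that
\begin{equation}
\omega-(E\omega)(\phi(0))=sh\omega+hs\omega .
\end{equation}
If $\omega$ is defined for a small bound $\epsilon$, this holds for the bound $5^{-d}\epsilon$.
\end{lemma}

\noindent{\it Proof.} Let $\Phi^\mu_t$ be the stretching map in direction $\mu$ with $\rho(n)=tn$, for $0\le t\le1$. It is smooth in $t$ and $U$, and $\Phi^\mu_1$ is the identity. The links of $\Phi_t^\mu U$ in $B_n$ depend only on the links of $U$ in $B_n$. They are products of $O(n)$ links and one interpolating factor from (\ref{eq:stretch}), so their derivatives of any fixed order are bounded by a power of $n$. Therefore
\begin{equation}
h_\mu=\int_0^1dt\;\iota_{\partial_t}(\Phi^\mu)^*
\end{equation}
maps local forms to local forms. Since $\Phi^\mu_t$ commutes with gauge transformations, $h_\mu$ anticommutes with $\iota$. The usual homotopy formula then reads $1-(\Phi_0^\mu)^*=sh_\mu+h_\mu s$.

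Up to a gauge transformation, $\Phi_0^\mu U$ has $U_\mu=1$ and is independent of $x_\mu$. Stretching in another direction preserves both properties. Hence $\Phi=\Phi^d_0\cdots\Phi^1_0$ takes values in the pure gauge fields. Composing the $d$ homotopies shows that $\Phi^*$ is homotopic to the identity, at the cost of a factor $5^d$ in the plaquette bound.

It remains to treat forms on the pure gauge fields of a block. These are $U_\mu(x)=g(x)^{-1}g(x+\hat\mu)$ with $g(0)=1$, and a gauge transformation $\Omega$ acts by $g(x)\to\Omega(0)g(x)\Omega(x)^{-1}$. For $x\ne0$ put
\begin{equation}
\zeta_x=\delta g(x)\,g(x)^{-1},\qquad
\eta_x=s\zeta_x=\zeta_x^2+\phi(0)-g(x)\phi(x)g(x)^{-1}.
\end{equation}
The $\Omega(x)$ with $x\ne0$ act simply transitively on the $g$'s, and they leave $\phi(0)$, $\zeta_x$ and $\eta_x$ fixed. The gauge invariant forms are therefore exactly the $G$-invariant polynomials, with constant coefficients, in these free generators. On them
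\begin{equation}
s\phi(0)=0,\qquad s\zeta_x=\eta_x,\qquad s\eta_x=[\phi(0),\zeta_x].
\end{equation}

Let $Y$ be the odd derivation with $Y\eta_x=\zeta_x$ and $Y\zeta_x=Y\phi(0)=0$. Checking on the generators shows that $sY+Ys={\cal N}$, the number of $\zeta$'s and $\eta$'s in a monomial. Thus $Y/{\cal N}$ contracts everything except the part with ${\cal N}=0$, which is $(E\omega)(\phi(0))$. This part is unchanged by $\Phi^*$. The changes of variables cost only powers of $n$, since $g(x)$ is a product of at most $dn$ links. Adding $\Phi^*Y/{\cal N}$ to the previous homotopy gives $h$. \hfill$\Box$

\begin{lemma}
\label{lem:lattice}
Let $\omega\in\Lambda^r\otimes{\cal A}^p$ with $p\ge1$. Suppose that $r<d$ and $\dd\omega=0$, or that $r=d$ and $\sum_yT_y\omega=0$ coefficient by coefficient. Then $\omega=\dd\omega'$ with $\omega'\in\Lambda^{r-1}\otimes{\cal A}^p$, for the same $\epsilon$. For $r=0$ this means $\omega=0$.
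\end{lemma}

\noindent{\it Proof.} As in Ref.~\cite{Luscher98}, we use the position of a variation as a reference point. Every monomial contains at least one $\xi$ or $\phi$. Let $\pi_y$ multiply it by the fraction of these factors that sit at $y$. This operation preserves gauge invariance, and it obeys $\sum_y\pi_y=1$ and $T_z\pi_y=\pi_{y+z}T_z$. Define
\begin{equation}
\hat\omega(y)=\pi_0T_{-y}\,\omega,\qquad\mbox{so that}\qquad\omega=\sum_yT_y\,\hat\omega(y).
\end{equation}
Both maps intertwine $T_{\hat\mu}$ with the shift $\hat\omega(y)\to\hat\omega(y-\hat\mu)$. They therefore turn $\dd$ into an ordinary difference operator in $y$.

In one dimension, the operation
\begin{equation}
(bf)(y)=-\sum_{z\le y}\Big[f(z)-\delta_{z0}\sum_{z'}f(z')\Big]
\end{equation}
is a left inverse of $f(y)\mapsto f(y-1)-f(y)$. It is also a right inverse, up to the term $\delta_{y0}\sum_zf(z)$. Applying it in each coordinate in turn gives a homotopy $b$ with
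\begin{equation}
\hat\omega=\dd b\hat\omega+b\dd\hat\omega+\delta_{rd}\,\delta_{y0}\sum_z\hat\omega(z).
\end{equation}
The last two terms vanish by hypothesis, so we take $\omega'=\sum_yT_y(b\hat\omega)(y)$. The $n$th term of $\hat\omega$ vanishes for $y\notin B_n$, and $b$ preserves this property and costs a power of $n$. The corresponding term of $\omega'$ depends only on $B_{3n}$. Hence $\omega'$ is local. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm:descent}.} Suppose $\DD\omega=0$ and $E\omega=0$. The component of $\omega$ with the lowest lattice degree is annihilated by $s$, so by Lemma~\ref{lem:field} it equals $s\omega'$ for some $\omega'$. Subtracting $\DD\omega'$ raises the lowest lattice degree and preserves both hypotheses. After at most $d+1$ steps nothing is left. Thus $\omega$ is exact, and the plaquette bound has been reduced by at most a factor $5^{d(d+1)}$.

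For surjectivity, regard the projector $e$ in the representation $R$ as a function of both $y$ and $U$. Its equivariant curvature is
\begin{equation}
{\cal F}=e\,\big[(d_y+\delta)e\big]^2+e\,R(\phi)\,e ,
\end{equation}
where $\phi(x)$ acts on the summand at $x$. The equivariant Chern-Weil theorem \cite{BGV} states that $(d_y+s)\tr{\cal F}^m=0$. For $a\in\Lambda$, integrate $a\wedge\tr(i{\cal F}/2\pi)^m/m!$ over the lattice cells of each dimension. By Stokes' theorem the result is a $\DD$-cocycle, and it depends on finitely many links.

At $U=1$ the connection on the range of $e$ is flat, so $E$ maps this cocycle to $a\otimes\tr_R(i\phi/2\pi)^m/m!$. These traces span $I(G)$. Indeed, restriction to a maximal torus identifies $I(G)$ with the Weyl invariant polynomials. Those are spanned by Weyl orbit sums of powers of weights, and each orbit sum of weights is an integer combination of characters. Hence $E$ is onto.

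Finally, let $f$ be a topological field as in the statement. Lemma~\ref{lem:lattice} gives $\omega_1$ with $sf+\dd\omega_1=0$. Then $\dd s\omega_1=s^2f=0$, so the lemma gives $\omega_2$ with $s\omega_1+\dd\omega_2=0$, and so on. At lattice degree zero it gives $s\omega_d=0$. Thus $f+\omega_1+\dots+\omega_d$ is a cocycle. It differs from a combination of the Chern cocycles by an exact term, and the component of lattice degree $d$ of this statement is (\ref{eq:class}). A fixed finite set of representations suffices in total degree $d$, which gives the stated dependence of $\epsilon'$. \hfill$\Box$

\medskip
We return to the two theories of Theorem~\ref{thm:main}. Since $\delta q=\dd j$, the descent of $q$ can begin with $\omega=q-j+\cdots$. The Chern cocycle of the fundamental representation begins with $\omega_c=c-j_c+\cdots$. In both theories the degree $d$ part of $\Lambda\otimes I(G)$ is spanned by the volume form and $\tr(i\phi)^{d/2}$. For $SU(N)$ this uses the absence of a linear invariant. The volume form does not occur in $E\omega$, because $q$ vanishes at $U=1$. So $E\omega=\nu E\omega_c$ for some real $\nu$, and Theorem~\ref{thm:descent} gives
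\begin{equation}
\omega-\nu\omega_c=\DD(\kappa-\beta+\cdots).
\end{equation}
The components of lattice degree $d$ and $d-1$ are (\ref{eq:density}) and (\ref{eq:current}). Subtracting a constant makes $\kappa$ vanish at $U=1$.

To see that $\nu$ is an integer, transcribe a smooth connection of unit topological charge on a $d$-torus to a fine lattice. Parallel transport from $y$ to the nearby sites, weighted by $\sigma_x(y)$, embeds the smooth bundle with a range projector close to $e$. The two bundles are then isomorphic, so $\sum_xc(x)=1$ and $\sum_xq(x)=\nu$, with sums over one period. The latter sum is the number of occupied Bloch bands minus the corresponding number at $U=1$, and so is an integer. For the Wilson operator, the lattice index theorem \cite{Adams} states that on a sufficiently fine lattice this number equals the topological charge, up to the sign convention. Hence $\nu=\pm1$ in that case.

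If two currents satisfy (\ref{eq:density}) and vanish at $U=1$, their difference is conserved. Lemma~\ref{lem:lattice} extends it to a cocycle of total degree $d-1$. In that degree $\Lambda\otimes I(G)$ contains only constant currents, so $E$ annihilates the cocycle. The difference is therefore a local curl, with no flux through $\Sigma$. This proves the uniqueness statement.

We now fix the constant $Z$ in four dimensions. Section II reduced the problem to an $\epsilon$-admissible $SU(N)$ field on a 3-torus.

\begin{lemma}
\label{lem:gauge}
For every $\epsilon_2>0$ there is an integer $\ell$ with the following property. Every $\ell^{-2}$-admissible $SU(N)$ field on a 3-torus with all sides at least $2\ell$ has a gauge in which every link is within $\epsilon_2$ of 1.
\end{lemma}

\noindent{\it Proof.} Cut the torus into boxes with edges between $\ell$ and $2\ell$. Each coarse edge, face and box has an axial gauge transformation $g$ which brings its links within $C/\ell$ of 1. We construct a gauge transformation $\Omega$ on the coarse skeleta in turn, starting with $\Omega=1$ at the vertices.

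Suppose the transformed links on the $(m-1)$-skeleton are within $C_{m-1}/\ell$ of 1. On the boundary of an $m$-cell, $\Omega g^{-1}$ then changes by at most $(C_{m-1}+C)/\ell$ between neighboring sites. Rescale the cell to a unit cube, interpolate multilinearly, and project to $SU(N)$. For large $\ell$ this gives a map of the boundary whose Lipschitz constant is bounded independently of $\ell$.

Since $\pi_{m-1}(SU(N))=0$ for $m\le3$, the map has a Lipschitz extension to the cube. The constant of the extension can also be bounded uniformly. By the Arzel\`a-Ascoli theorem, every such boundary map is uniformly close to one of finitely many of them. We join it to that one by short geodesics on a collar, and use a fixed extension inside.

Restricting to lattice sites extends $\Omega$ to the cell, with links within $C_m/\ell$ of 1. The constants $C_m$ do not depend on $\ell$, so we may take $\ell>C_3/\epsilon_2$. \hfill$\Box$

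\medskip
Choose $\epsilon_2=\epsilon_1/4$ and $\epsilon=\min(\epsilon_1/5,\ell^{-2})$. In the gauge of Lemma~\ref{lem:gauge}, the path $\exp(t\log U_\infty)$ is $\epsilon_1$-admissible and joins $U_\infty$ to 1. So the winding numbers and $Z$ vanish whenever all $L_i\ge2\ell$.

For smaller periods, regard the same field as having periods $nL_i$. The Berry phase on this cover at twist $\tilde\alpha$ is the sum of the $n^3$ original phases with $n\alpha=\tilde\alpha$ modulo $2\pi$. Its winding numbers are $n^2$ times the original ones, which must therefore vanish. Each term of $Z$ is multiplied by $n^3$, so $n^3Z=0$ for all large $n$. Two consecutive values of $n$ give $Z=0$. This proves (\ref{eq:main}).

Only the two estimates remain. For (\ref{eq:fixedalpha}), spread the twist uniformly by multiplying $P(x,y)$ by $\exp[i\sum_i\alpha_i(y_i-x_i)/L_i]$. This does not change $\gamma_U$. Equation (\ref{eq:vary}), with $\alpha_i$ as the parameter, becomes
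\begin{equation}
\frac{\partial\gamma_U}{\partial\alpha_i}=2\pi\sum_{n\in{\mathbb Z}^{d-1}}e^{i\alpha\cdot n}\sum_{x\in\Gamma}\tr\big(P[\chi,K_i]\big)(x,x+nL).
\end{equation}
Here $nL=(0,n_2L_2,\dots,n_dL_d)$, and $K_i$ is the adiabatic generator on ${\mathbb Z}^d$ at $\alpha=0$. The kernel on the right is bounded by $Ce^{-\lambda|nL|-\lambda\,{\rm dist}(x,\Sigma)}$, so the terms with $n\ne0$ total at most $C|\Sigma|e^{-\lambda L}$. The term with $n=0$ is the winding number, which cancels in $\gamma_U-\gamma_1$. Integrating over $\alpha$ gives (\ref{eq:fixedalpha}).

For (\ref{eq:action}), we may assume that every term $\kappa_n$ vanishes at $U=1$. Let $u$ be the largest value of $\|1-U_p\|$ in $B_n$. In an axial gauge the links of $B_n$ are within $Cnu$ of 1. If $4Cnu<\epsilon_1$, the path $\exp(t\log U)$, continued by unit links outside the block, is admissible. Taylor's theorem then bounds $|\kappa_n|$ by $Ce^{-\lambda n}u$. For $SU(N)$ the linear term vanishes by global gauge invariance, and the bound improves to $Ce^{-\lambda n}u^2$. If $4Cnu\ge\epsilon_1$, the same bounds follow from $|\kappa_n|\le Ce^{-\lambda n}$ after lowering $\lambda$. Summing over $n$ and over the faces of $\Sigma$ completes the proof of Theorem~\ref{thm:main}.

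\section{Conclusion}

The polarization of overlap topological charge across a membrane is a Berry phase, and we have computed it exactly at finite lattice spacing. Everything in it that is not the flux of a gauge invariant local current is given by the Chern-Simons invariant. The formula holds for membranes of any shape and needs no layered structure in the gauge field.

Two features of the picture in Ref.~\cite{Thacker} follow at once. Moving the membrane changes $\theta$ by $2\pi$ times the fermionic topological charge swept out. Around a closed loop of gauge fields the local term drops out, so $\theta$ winds by $2\pi\nu$ times the topological charge on $S^1\times\Sigma$. In addition, for the transcription of a smooth 4D field at spacing $a$, the plaquettes are $1+O(a^2)$ and $|\Sigma|=O(a^{-3})$. Equation (\ref{eq:action}) then shows that the local term is $O(a)$.

Theorem~\ref{thm:descent} makes no reference to fermions. It implies that any two local topological charge densities of 4D $SU(N)$ theory, with the same normalization and the same value at $U=1$, differ by the divergence of a gauge invariant local current when the plaquettes are small. This includes the axial anomaly of every local Ginsparg-Wilson operator.

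These results hold configuration by configuration. They do not determine the distribution of $\theta(\Sigma)$ in the QCD vacuum, or its dynamical relation to the coupling $\theta$ in the action. The plaquette bound is independent of the volume, but it is small and has not been optimized, so the proof does not reach typical Monte Carlo configurations. Whether membranes dominate the vacuum remains a separate question.

\end{document}
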